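\documentclass[aps,prd,amsmath,amssymb]{revtex4}

\begin{document}

\title{Neutrino-antineutrino resonances that preserve three-flavor oscillations,\\ and the LSND and MiniBooNE anomalies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
I construct Lorentz-violating neutrino-antineutrino resonances for three active generations. They occur between flavor states, reach full conversion and can be arbitrarily narrow. Away from them the standard oscillations survive. I prove this for any sufficiently weak matter profile, with an error bound that does not grow with the baseline. Among Hamiltonians whose Lorentz-violating part has two triply degenerate levels, and whose mixing vanishes at low and high energy, operator dimension five is necessary and sufficient for conversion. Dimension seven is necessary and sufficient for the conversion to differ between neutrino and antineutrino beams. For renormalizable operators I derive an inequality that forbids an isolated short-baseline peak. An explicit dimension-seven model gives $\nu_e\to\bar\nu_e$ at LSND and $\nu_\mu\to\bar\nu_e$ at MiniBooNE with about the required strength. It respects the KamLAND limit on solar antineutrinos, although its coupling is almost ten orders of magnitude above the bound previously derived from that limit. The comparison with data is an estimate of rates, not a global fit.
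\end{abstract}
\maketitle

\section{Introduction}

LSND observed an excess of $\bar\nu_e$ events corresponding to an appearance probability of $(2.64\pm0.67\pm0.45)\times10^{-3}$ \cite{LSND}. MiniBooNE found $561\pm120$ excess electron-like events in neutrino mode and $77\pm29$ in antineutrino mode \cite{MB}. KARMEN saw no signal \cite{KARMEN}, and the first JSNS$^2$ result is inconclusive \cite{JSNS}. MicroBooNE disfavors a $\nu_e$ origin of the MiniBooNE excess \cite{uB}. Kamp {\it et al.} showed, however, that these data are consistent at $2\sigma$ with a $\bar\nu_e$ origin \cite{Kamp}.

Hollenberg, Micu and P\"as proposed to generate such antineutrinos by resonant neutrino-antineutrino oscillations in the Standard-Model Extension (SME) \cite{HMP}. They solved a two generation model in vacuum with real couplings and found up to two resonances between charge conjugation eigenstates. Matter and complex couplings spoil their decoupling, and they left open whether the resonances produce a signal in the flavor basis.

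The proposal faces three obstacles. Firstly, the Lorentz-violating terms of Ref.~\cite{HMP} do not connect electron and muon flavor. The appearance amplitude is therefore at most $\Delta m^2\sin2\theta_{12}L/4E$, which gives a probability below $10^{-7}$ at MiniBooNE. Their Hamiltonian also commutes with charge conjugation, so it treats both beam polarities alike. Secondly, terms large enough to act over tens of meters generically destroy the oscillations seen over hundreds of kilometers. Thirdly, KamLAND limits the conversion of $^8$B solar neutrinos into $\bar\nu_e$ to $3.5\times10^{-5}$ \cite{KL}. From an earlier version of this limit D\'iaz and Schwetz bounded the CPT-odd mixing coefficients, one at a time, by $10^{-27}$ to $10^{-25}$ \cite{DS}. This is far below the laboratory bounds \cite{RM,DC} and the value $10^{-17}$ relevant for LSND \cite{KM04}.

In this paper I remove all three obstacles, using ingredients that have precedents. A potential which splits two helicity states suppresses their mixing \cite{OVV} and gives a resonance where the splitting vanishes \cite{RSFP}. Kosteleck\'y and Mewes diagonalized flavor-blind SME models, which have no flavor oscillations \cite{KM12}. D\"oring {\it et al.} protected the standard splittings by coupling three active neutrinos universally to three sterile ones \cite{DPSW}. They found that exact universality removes the appearance signal, and models of this type that do give a signal conflict with long-baseline data \cite{BMTT}. Here the partners of the neutrinos are the antineutrinos. These can be detected, so exact universality is compatible with appearance. The resulting signal changes lepton number, unlike that of earlier Lorentz-violating three-flavor models \cite{dGG,tandem,puma}.

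Section \ref{model} determines the lowest operator dimensions that realize this mechanism. Section \ref{res} treats the resonances and includes masses and matter. Section \ref{ren} shows that renormalizable operators fail even when the degeneracy is only approximate. Sections \ref{frames} and \ref{rates} discuss the direction dependence and the experimental rates.

\section{A model for three generation neutrino-antineutrino mixing}\label{model}

In the basis $(\nu_e,\nu_\mu,\nu_\tau,\bar\nu_e,\bar\nu_\mu,\bar\nu_\tau)$ the propagation along a fixed direction obeys $i\,d\psi/dx=h\psi$. Up to a multiple of the identity,
\begin{equation}
h=\begin{pmatrix}K&0\\0&\bar K\end{pmatrix}+X(E),\qquad
K=\frac{M^2}{2E}+V(x),\qquad \bar K=\frac{(M^2)^*}{2E}-V(x).
\label{h}
\end{equation}
Here $V$ is the diagonal matter potential. The mass-squared matrix $M^2$ has arbitrary angles and phases, and is shifted so that its extreme eigenvalues are $\pm\Delta m^2_{\max}/2$. All norms are operator norms. The standard terms have the size
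\begin{equation}
\kappa_0=\frac{\Delta m^2_{\max}}{4E},\qquad \kappa=\kappa_0+\sup_x\|V(x)\|,\qquad \|K\|,\|\bar K\|\le\kappa .
\end{equation}

Lorentz-violating operators of dimension up to $d$ contribute $X=\sum_{n=0}^{d-3}E^nX_n$, where \cite{KM04,KM12}
\begin{equation}
X_n=\begin{pmatrix}a_n&H_n\\H_n^\dagger&-a_n^T\end{pmatrix}\quad(n\text{ even}),\qquad
X_n=\begin{pmatrix}-c_n&g_n\\g_n^\dagger&-c_n^T\end{pmatrix}\quad(n\text{ odd}).
\label{SME}
\end{equation}
The matrices $a_n,c_n$ are Hermitian, $g_n$ is symmetric and $H_n$ is antisymmetric. All may depend on the direction. As in Ref.~\cite{HMP}, products of a neutrino mass with a Lorentz-violating coefficient are neglected. I take $X$ to be traceless and not identically zero, and write $\sigma=\mathrm{diag}(1,1,1,-1,-1,-1)$.

The term $X$ should be large without splitting the three flavors, and it should mix neutrinos with antineutrinos only at intermediate energies. I express this by two conditions.
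\begin{itemize}
\item[(A)] $X(E)^2=\Omega(E)^2\,\mathbf 1$ for all $E>0$. Thus $X$ has two triply degenerate levels $\pm\Omega$, called bands below.
\item[(B)] $X/\Omega$ tends to $\sigma$ or $-\sigma$ as $E\to0$, and to $\sigma$ or $-\sigma$ as $E\to\infty$.
\end{itemize}

Since $\Omega=\|X\|$, condition (B) says that the lowest and the highest nonzero $X_n$ are multiples of $\sigma$. For odd $n$, Eq.~(\ref{SME}) gives $\mathrm{tr}(\sigma X_n)=0$. Both extreme powers are therefore even. For $d\le4$ this leaves only $X=a\sigma$.

For $d\le6$ it leaves $X=\Delta\sigma+EX_1$, where $\Delta=a+a'E^2$ is not identically zero. Then
\begin{equation}
X^2=\Delta^2+E^2X_1^2+E\Delta\,\{\sigma,X_1\}.
\end{equation}
By (A) the traceless part of this polynomial vanishes, so its odd and even parts are separately multiples of the identity. The odd part contains $\{\sigma,X_1\}=2\,\mathrm{diag}(-c_1,c_1^T)$, which forces $c_1=0$. The even part then requires $g_1g_1^\dagger\propto\mathbf1$. Hence
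\begin{equation}
X=\begin{pmatrix}\Delta\,\mathbf 1&b\,W\\ b\,W^\dagger&-\Delta\,\mathbf 1\end{pmatrix},\qquad
W^\dagger W=\mathbf 1,\qquad b\ge0,\qquad \Omega=\sqrt{\Delta^2+b^2},
\label{X}
\end{equation}
with $b\propto E$ and with $W$ constant and symmetric. If $b\neq0$, condition (B) requires $aa'\ne0$. Conversely, every such matrix satisfies (A) and (B).

For any $X$ of the form (\ref{X}) one has $e^{-iXL}=\cos\Omega L-i(X/\Omega)\sin\Omega L$. Define $\theta\in[0,\pi/2]$ by $\cos2\theta=\Delta/\Omega$ and $\sin2\theta=b/\Omega$. At baselines where $K$ and $\bar K$ are negligible,
\begin{equation}
P(\nu_\alpha\to\bar\nu_\beta)=|W_{\alpha\beta}|^2\sin^22\theta\,\sin^2\Omega L,\qquad
P(\bar\nu_\alpha\to\nu_\beta)=|W_{\beta\alpha}|^2\sin^22\theta\,\sin^2\Omega L,
\label{P}
\end{equation}
and there is no $\nu_\mu\to\nu_e$ appearance. The neglected terms change each amplitude by at most $\kappa L$. This follows from Duhamel's inequality, which states that the evolution operators of two Hermitian Hamiltonians $h_1,h_2$ differ by at most $\int\|h_1-h_2\|dx$.

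For $d\le6$ the two probabilities in Eq.~(\ref{P}) are equal. This is unsuitable for MiniBooNE, where $\bar\nu_\mu\to\nu_e$ benefits from the larger $\nu_e$ cross section and yet the excess in antineutrino mode is small. An asymmetric $W$ needs interference between $g$- and $H$-type terms that keeps $W$ unitary at every energy.

This can be arranged with a rotation about the axis $(1,1,1)$ in flavor space, in Cayley's rational form. Let $T$ be the cyclic permutation matrix with $T_{\mu e}=T_{\tau\mu}=T_{e\tau}=1$, and set
\begin{equation}
F(y)=\mathbf 1+2y\,(T-T^T)+y^2\,(2T+2T^T-\mathbf 1)=p\,\mathbf 1+q\,T+r\,T^T,
\end{equation}
where $p=1-y^2$, $q=2y(1+y)$ and $r=-2y(1-y)$. One checks $pq+qr+rp=0$ and $p+q+r=1+3y^2$. Consequently
\begin{equation}
FF^T=(p^2+q^2+r^2)\,\mathbf 1+(pq+qr+rp)(T+T^T)=(1+3y^2)^2\,\mathbf 1 .
\end{equation}
With $y=E/E_*$, choose
\begin{equation}
\Delta=a\Big(1-\frac{E^2}{E_a^2}\Big)\Big(1-\frac{E^2}{E_b^2}\Big),\qquad
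b=gE\,(1+3y^2)\sin\Theta,\qquad W=\frac{F(y)}{1+3y^2},
\label{seven}
\end{equation}
where $\Theta$ is the celestial colatitude of the momentum. The terms of order $E$, $E^2$ and $E^3$ in $bW$ are symmetric, antisymmetric and symmetric, as Eq.~(\ref{SME}) demands. The even quartic $\Delta$ dominates at both ends of the spectrum. So this is a model with $d=7$ that satisfies (A) and (B). It gives
\begin{equation}
\frac{P(\bar\nu_\mu\to\nu_e)}{P(\nu_\mu\to\bar\nu_e)}=\Big(\frac{E-E_*}{E+E_*}\Big)^2 .
\label{asym}
\end{equation}
For $E=E_b=E_*$ and $bL=\pi/2$ the two probabilities are $0$ and $1$. This proves the following.

\medskip\noindent
{\bf Result 1.} {\it Under (A) and (B), the evolution generated by $X$ has these properties.
\begin{itemize}
\item For $d\le4$ there is no neutrino-antineutrino conversion.
\item For $d=5,6$ the models with conversion are exactly those of Eq.~(\ref{X}) with $\Delta=a+a'E^2$, $aa'\neq0$, $0\ne b\propto E$ and a constant symmetric unitary $W$. They all have $P(\nu_\alpha\to\bar\nu_\beta)=P(\bar\nu_\alpha\to\nu_\beta)$.
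\item For $d=7$ the difference $P(\nu_\mu\to\bar\nu_e)-P(\bar\nu_\mu\to\nu_e)$ can equal one.
\end{itemize}}

The third generation is essential in this construction, because a $2\times2$ unitary matrix always has $|W_{e\mu}|=|W_{\mu e}|$.

\section{Resonant two-band oscillations in vacuum and in matter}\label{res}

The mixing is maximal at the zeros of $\Delta$. In the dimension-five model with $\Delta=a(1-E^2/E_0^2)$ and $b=gE\sin\Theta$,
\begin{equation}
\sin^22\theta=\frac{\xi^2}{(E/E_0-E_0/E)^2+\xi^2},\qquad \xi=\frac{gE_0\sin\Theta}{|a|}.
\end{equation}
The two energies at which this equals a fraction $f$ have the product $E_0^2$. The full width at that fraction is therefore
\begin{equation}
\frac{\delta E}{E_0}=\xi\sqrt{\frac{1-f}{f}},\qquad 0<f<1 .
\end{equation}
It can be made arbitrarily small at fixed $E_0$. In Ref.~\cite{HMP} the relative width is fixed by the solar mixing angle and is defined only for $f>0.86$. In the model (\ref{seven}) the resonances lie at $E_a$ and $E_b$. When narrow they are Lorentzian, with half width $\Gamma=b/|d\Delta/dE|$.

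It remains to show that the standard oscillations survive. Expanding in $K$ is not enough, since $\kappa L$ is of order $10^7$ to $10^8$ for $^8$B neutrinos. Fix $E$ and let $X$ have the form (\ref{X}) with any complex unitary $W$. Assume
\begin{equation}
\kappa\le\Omega/4 .
\label{gap}
\end{equation}
Let $v=\int_0^L\|V'\|dx$ be the total variation of the potential, with primes now denoting $d/dx$. Density jumps are included as limits of steep ramps. Write $c=\cos\theta$, $s=\sin\theta$ and $s_2=\sin2\theta$.

The unitary matrix
\begin{equation}
R=\begin{pmatrix}c&-sW\\ sW^\dagger&c\end{pmatrix}
\end{equation}
satisfies $R^\dagger XR=\Omega\sigma$. It transforms the full Hamiltonian into $\tilde h=R^\dagger hR=h_d+h_o$, with
\begin{equation}
h_d=\begin{pmatrix}\Omega+K_+&0\\0&-\Omega+K_-\end{pmatrix},\qquad
h_o=\begin{pmatrix}0&C\\C^\dagger&0\end{pmatrix},
\end{equation}
\begin{equation}
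K_+=c^2K+s^2W\bar KW^\dagger,\qquad K_-=c^2\bar K+s^2W^\dagger KW,\qquad C=cs\,(W\bar K-KW).
\label{Kpm}
\end{equation}
These obey $\|K_\pm\|\le\kappa$, $\|C\|\le\kappa s_2$ and $\|C'\|\le s_2\|V'\|$.

I remove $h_o$ exactly, following the methods of Kato \cite{Kato} and of Davis and Kahan \cite{DK}. One elementary estimate is used four times. If $A_1Z+ZA_2=Q$ and the Hermitian parts of $A_1$ and $A_2$ are at least $\lambda>0$, then
\begin{equation}
Z=\int_0^\infty e^{-tA_1}Q\,e^{-tA_2}dt,\qquad \|Z\|\le\frac{\|Q\|}{2\lambda}.
\label{Syl}
\end{equation}

{\it Position of the bands.} We have $\|\tilde h-\Omega\sigma\|\le\kappa$. By Eq.~(\ref{gap}), three eigenvalues of $\tilde h$ are thus at least $3\Omega/4$ and three are at most $-3\Omega/4$. The upper and lower blocks of $h_d$ obey the same bounds. Let $\Pi(x)$ project on the positive eigenvalues of $\tilde h$, and let $\Pi_0=(1+\sigma)/2$.

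The matrix $Z=(1-\Pi)\Pi_0$ satisfies $-\tilde hZ+Zh_d=-(1-\Pi)h_o\Pi_0$. Apply Eq.~(\ref{Syl}) to $Z$ as a map from the range of $\Pi_0$ to that of $1-\Pi$, and treat $\Pi(1-\Pi_0)$ in the same way. The larger of the two norms equals $\|\Pi-\Pi_0\|$, so
\begin{equation}
\sin\varphi\equiv\sup_x\|\Pi-\Pi_0\|\le\frac{2\kappa s_2}{3\Omega}\le\frac{s_2}{6}.
\label{phi}
\end{equation}

{\it Motion of the bands.} Differentiating $[\tilde h,\Pi]=0$ shows that $Z=\Pi\,\Pi'(1-\Pi)$ satisfies $\tilde hZ-Z\tilde h=\Pi\tilde h'(1-\Pi)$. Also $\|Z\|=\|\Pi'\|$, because $\Pi'$ is Hermitian and off-diagonal with respect to $\Pi$. Replacing $\Pi$ by $\Pi_0$ in $\Pi\tilde h'(1-\Pi)$ changes it by at most $2\|V'\|\sin\varphi$ and leaves the block $C'$. Equation (\ref{Syl}) gives
\begin{equation}
\|\Pi'\|\le\frac{2}{3\Omega}\,(s_2+2\sin\varphi)\|V'\|\le\frac{8s_2}{9\Omega}\|V'\| .
\end{equation}

{\it Rotation onto the bands.} The unitary matrix $(2\Pi-1)\sigma$ lies within $2\sin\varphi$ of the identity, and conjugation by $\sigma$ inverts it. Its principal square root $G$ therefore has eigenphases in $[-\varphi,\varphi]$ and satisfies $\sigma G\sigma=G^\dagger$. Hence $G\sigma G^\dagger=G^2\sigma=2\Pi-1$, so $D=G^\dagger\tilde hG$ is block diagonal. Apply Eq.~(\ref{Syl}) to $GG'+G'G=2\Pi'\sigma$. With $\cos\varphi\ge\sqrt{35}/6$ one finds
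\begin{equation}
\|G'\|\le\frac{\|\Pi'\|}{\cos\varphi}\le\frac{s_2}{\Omega}\|V'\|,\qquad
\|G-1\|\le\tan\varphi\le\frac{3\kappa s_2}{4\Omega}.
\label{G}
\end{equation}

{\it Hamiltonian within the bands.} Put $G_\pm=(G\pm G^\dagger)/2$. The matrix $G_+$ is block diagonal and at least $\cos\varphi$. The matrix $G_-$ is off-diagonal, with norm at most $\sin\varphi$. The block diagonal part of $\tilde hG=GD$ reads $h_dG_++h_oG_-=G_+D$. Adding its adjoint gives
\begin{equation}
G_+(D-h_d)+(D-h_d)G_+=[h_o,G_-].
\end{equation}
By Eq.~(\ref{Syl}), $\|D-h_d\|\le\kappa s_2\tan\varphi\le\kappa^2s_2^2/\Omega$.

Finally, the state $G^\dagger R^\dagger\psi$ evolves with the Hermitian generator $D-iG^\dagger G'$. By Duhamel's inequality and Eq.~(\ref{G}), dropping the second term changes the evolution operator by at most $s_2v/\Omega$. Replacing $G$ by $1$ at the two endpoints costs at most $3\kappa s_2/2\Omega$. Rotating back with $R$ yields the second result.

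\medskip\noindent
{\bf Result 2.} {\it Let $X$ have the form (\ref{X}) and let $\kappa\le\Omega/4$. For every baseline and every density profile of finite variation $v$, the flavor evolution operator is}
\begin{equation}
S=e^{-i\Omega L}\begin{pmatrix}c^2S_+&cs\,S_+W\\cs\,W^\dagger S_+&s^2W^\dagger S_+W\end{pmatrix}
+e^{i\Omega L}\begin{pmatrix}s^2WS_-W^\dagger&-cs\,WS_-\\-cs\,S_-W^\dagger&c^2S_-\end{pmatrix}+\mathcal E .
\label{S}
\end{equation}
{\it Here $S_\pm$ are unitary three-flavor evolution operators generated by $K_\pm(x)+\delta K_\pm(x)$, and}
\begin{equation}
\|\delta K_\pm\|\le\frac{\kappa^2}{\Omega}\sin^22\theta,\qquad
\|\mathcal E\|\le\epsilon\sin2\theta,\qquad \epsilon=\frac{3\kappa/2+v}{\Omega}.
\end{equation}

This has two consequences. First take $\theta\le\pi/4$, so that $2s^2\le s_2^2$. The neutrino block of $S$ differs from $e^{-i\Omega L}S_+$ by at most $s_2^2+\epsilon s_2$, and
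\begin{equation}
\|K_++\delta K_+-K\|\le\tfrac54\,\kappa\sin^22\theta .
\label{standard}
\end{equation}
The antineutrino block is related to $\bar K$ in the same way. For $\theta\ge\pi/4$ the bands exchange their roles, and $WS_-W^\dagger$ replaces $S_+$. So away from the resonances the standard Hamiltonian, including its MSW term, is recovered up to corrections of order $\kappa\sin^22\theta$. This holds however much larger $X$ is than $K$.

Second, every initial neutrino state satisfies
\begin{equation}
\sum_\beta P(\nu\to\bar\nu_\beta)\le(1+\epsilon)^2\sin^22\theta
\label{conv}
\end{equation}
at every baseline. When the fast phase $2\Omega L$ is averaged, the two terms of Eq.~(\ref{S}) add incoherently. The sum then equals $\frac12\sin^22\theta$, up to relative corrections of order $\epsilon$.

The limits of Ref.~\cite{DS} rest on a conversion probability that grows as $L^2$ all the way from the Sun to the Earth. That growth needs degenerate neutrinos and antineutrinos, as is the case when only one mixing coefficient is nonzero. Here it stops after a distance of order $1/\Omega$, so those limits do not apply.

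\section{Absence of short-baseline resonances for renormalizable operators}\label{ren}

The first part of Result 1 assumes exact degeneracy and uses the limit $E\to\infty$. I now replace both by approximate conditions at three energies. All coefficients with $d\le4$ may be nonzero at once. The direction and the matter density are fixed.

The matrix $Y(E)=X(E)+\mathrm{diag}(V,-V)$ is traceless and of first degree in $E$. Let $\omega(E)$ be the largest modulus of its eigenvalues, and let $\omega-w$ be the smallest. The coefficient $c_1$ cancels in
\begin{equation}
\delta=\tfrac12\,(Y_{\mu\mu}-Y_{\bar\mu\bar\mu}).
\end{equation}
Thus $\delta$ does not depend on $E$, and $\omega(E)\ge|\delta|$ at all energies. Assume that at three distinct energies $E_1,E_2,E_3$
\begin{equation}
w(E_i)\le k,\qquad \gamma\,\omega(E_i)\le|\delta|+k,
\label{hyp}
\end{equation}
for some $k\ge0$ and $0<\gamma\le1$.

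These conditions describe ordinary three-flavor behavior at the $E_i$. Suppose the eigenvalues of $h(E_i)$ form two triplets of width at most $w_0$. Suppose also that $\nu_\mu$ has weight at least $1-\eta>1/2$ in one triplet, and $\bar\nu_\mu$ in the other. After the trace is removed, the triplets have means $\pm m$ and the mass term has norm at most $2\kappa_0$. The eigenvalues of $Y$ then lie within $w_0+2\kappa_0$ of $\pm m$, while $|\delta|\ge(1-2\eta)m-w_0$. So Eq.~(\ref{hyp}) holds with $\gamma=1-2\eta$ and $k=2w_0+4\max_i\kappa_0(E_i)$. It also holds with this $k$ if all six eigenvalues lie in one interval of length $w_0$, as in the standard model.

I first show that the band structure extends to other energies. The spread of a Hermitian matrix, its largest minus its smallest eigenvalue, is a seminorm. The spread of $Y^2$ is $w(2\omega-w)$, which lies between $\omega w$ and $2\omega w$. Since $Y^2$ is quadratic in $E$,
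\begin{equation}
Y(E)^2=\sum_{i=1}^3\ell_i(E)\,Y(E_i)^2,\qquad \ell_i(E)=\prod_{j\ne i}\frac{E-E_j}{E_i-E_j}.
\end{equation}
Put $\Lambda(E)=\sum_i|\ell_i|\ge1$. Taking spreads gives $\omega w\le2\Lambda k(\omega+k)/\gamma$. If $\omega>k$, divide by $\omega$. If $\omega\le k$, use $w\le\omega$. In both cases
\begin{equation}
w(E)\le4\Lambda k/\gamma .
\label{w}
\end{equation}

Next choose any two different flavor states $j,j'$ among the six, and define
\begin{equation}
\mathcal A(E)=\max_{0\le x\le L}\sqrt{P(j\to j';E,x)} .
\end{equation}
The function $e^{-izx}-\cos\omega x+i(z/\omega)\sin\omega x$ vanishes at $z=\pm\omega$, and its derivative in $z$ is bounded by $2x$. Every eigenvalue of $Y$ lies within $w$ of $\pm\omega$. Inserting $Y$ for $z$, and restoring the mass term by Duhamel's inequality, gives
\begin{equation}
\Big|\mathcal A-\frac{|Y_{j'j}|}{u(\omega)}\Big|\le(2w+\kappa_0)L,\qquad
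u(\omega)=\frac{\omega}{\sin[\min(\omega L,\pi/2)]},\qquad u(0)=\frac1L .
\label{Au}
\end{equation}
The function $u$ is nondecreasing with slope at most one, and $u(\omega)/\omega$ is nonincreasing. Together with $\omega(E_i)\le[\omega(E)+k]/\gamma$ this implies
\begin{equation}
u(\omega(E_i))\le\frac{u(\omega(E))+k}{\gamma}\le\frac{1+kL}{\gamma}\,u(\omega(E)).
\label{u}
\end{equation}
Finally, $Y(E)=t_1Y(E_1)+t_2Y(E_2)$ with $t_1=(E-E_2)/(E_1-E_2)$ and $t_2=1-t_1$. Use Eq.~(\ref{Au}) at $E$, $E_1$ and $E_2$, and insert Eqs.~(\ref{w}) and (\ref{u}).

\medskip\noindent
{\bf Result 3.} {\it If $d\le4$ and Eq.~(\ref{hyp}) holds, then in every appearance channel and at every energy}
\begin{equation}
\mathcal A(E)\le\frac{1+kL}{\gamma}\sum_{i=1}^2|t_i|\Big\{\mathcal A(E_i)+[2k+\kappa_0(E_i)]L\Big\}
+\Big[\frac{8\Lambda k}{\gamma}+\kappa_0(E)\Big]L .
\label{nogo}
\end{equation}

In the short-baseline limit $kL,\kappa_0L\to0$ this becomes
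\begin{equation}
\gamma\,\mathcal A(E)\le|t_1|\mathcal A(E_1)+|t_2|\mathcal A(E_2),
\end{equation}
with no restriction on $\omega L$. Between $E_1$ and $E_2$ the amplitude exceeds the larger endpoint value by at most a factor $1/\gamma$. An isolated resonance is therefore impossible.

The factor $1/\gamma$ cannot be lowered. Take Eq.~(\ref{X}) in vacuum without masses, with $\Delta=a>0$, $b=gE$, $W=\mathbf 1$ and $aL\ge\pi/2$. The channel $\nu_e\to\bar\nu_e$ has $\mathcal A=gE/\Omega(E)$. For $E_1\to0$ and $E_3<E_2$ one may take $k=0$ and $\gamma=a/\Omega(E_2)$. The right side of Eq.~(\ref{nogo}) is then $gE/a$, and the ratio of the two sides tends to one as $E\to0$.

\section{Reference frames}\label{frames}

I use the Sun-centered celestial equatorial frame. The splitting $\Delta$ in Eq.~(\ref{seven}) comes from the isotropic flavor-blind $a$-type coefficients of dimensions three, five and seven. The factor $\sin\Theta$ in $b$ comes from the component $\tilde g^{ZT}$, the one also chosen in Ref.~\cite{HMP}, with $|\tilde g^{ZT}_{e\bar e}|=g$. The other two terms of $bW$ use the same tensor structure with one and two further time derivatives. Conditions (A) and (B) then hold in every direction.

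The resonance energies do not depend on the direction, while the widths scale with $\sin\Theta$. A beam fixed on the Earth has constant $\Theta$, so there is no sidereal modulation. The LSND beam ran roughly east, which gives $\sin\Theta\simeq1$. The MiniBooNE beam runs north at latitude $42^\circ$, which gives $\sin\Theta\simeq2/3$. For solar neutrinos $\sin^2\Theta$ varies between $0.84$ and $1$ during the year.

Result 3 compares energies along one direction. It therefore does not by itself combine experiments that point in different directions.

\section{From resonances to event rates}\label{rates}

The numbers in this section are evaluated by hand from the formulas above and include no detector response. Consider the model (\ref{seven}) with
\begin{equation}
a=\frac1{10~\text{m}},\qquad g=\frac{a}{2~\text{GeV}}\simeq1.0\times10^{-17},\qquad
E_a=45~\text{MeV},\qquad E_b=300~\text{MeV},\qquad E_*=150~\text{MeV}.
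\end{equation}
These values are chosen with the two anomalies in mind. Condition (\ref{gap}) holds in the Sun and the Earth for $E\ge0.2$~MeV and $\sin\Theta\ge0.2$. At $\sin\Theta=1$, where it is largest, the mixing off resonance is as follows.
\begin{center}
\begin{tabular}{c|ccccccc}
$E$ [MeV]&4&10&14&100&600&2000&$10^4$\\ \hline
$\sin^22\theta$&$4.1\times10^{-6}$&$2.8\times10^{-5}$&$6.4\times10^{-5}$&$1.1\times10^{-3}$&$7.7\times10^{-4}$&$3.9\times10^{-5}$&$1.5\times10^{-6}$
\end{tabular}
\end{center}
By Eq.~(\ref{standard}), the standard Hamiltonian changes by less than $10^{-3}\kappa$ at reactor and solar energies, at the T2K peak and above.

For solar neutrinos at 10~MeV one has $\epsilon<0.01$. The phase-averaged conversion into all three antineutrino flavors together is at most about $1.4\times10^{-5}$ there, and $3.2\times10^{-5}$ at 14~MeV. The KamLAND limit of $3.5\times10^{-5}$ concerns $\bar\nu_e$ alone and is driven by energies near 10~MeV \cite{KL,Berlin}. It is satisfied, although $g$ is $6\times10^9$ times the single-coefficient bound $|\tilde g^{ZT}_{e\bar e}|<1.7\times10^{-27}$ \cite{DS}.

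At the lower resonance $W$ is mostly diagonal, so the $\nu_e$ from $\mu^+$ decay at rest turn into $\bar\nu_e$. With $z=E/52.8$~MeV, the $\nu_e$ and $\bar\nu_\mu$ spectra are $12z^2(1-z)$ and $2z^2(3-2z)$. The experiments normalize their results to full conversion of $\bar\nu_\mu$. For a cross section proportional to $E^2$, the comparable quantity is
\begin{equation}
P_{\rm eff}=\frac{45}{2}\int_0^1z^4(1-z)\,P(\nu_e\to\bar\nu_e)\,dz .
\end{equation}
Equation (\ref{P}) with $\sin\Theta=1$ gives the following values in bins of 5~MeV.
\begin{center}
\begin{tabular}{l|ccccccc|c}
$E$ [MeV]&20&25&30&35&40&45&50&weighted sum\\ \hline
weight&0.027&0.056&0.096&0.139&0.170&0.166&0.091&\\
$10^3P$ at $L=30$ m&0.07&0.24&0.68&1.53&2.72&3.76&3.78&1.7\\
$10^3P$ at $L=17.7$ m&0.15&0.28&0.47&0.73&1.03&1.31&1.46&0.7
\end{tabular}
\end{center}
At LSND the 29.8~MeV $\nu_\mu$ line from pion decay adds $0.1\times10^{-3}$. The total of $1.8\times10^{-3}$ is about one standard deviation below the measured value. At KARMEN the timing selection removes this line. The estimate $0.7\times10^{-3}$ lies just below the limit $0.85\times10^{-3}$ obtained there for an undistorted spectrum \cite{KARMEN}.

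At the upper resonance $y=2$, so $|W_{\mu e}|=12/13$. For MiniBooNE $b\simeq1.3\,a$ and $|d\Delta/dE|\simeq0.29\,a/\text{MeV}$, which give $\Gamma\simeq4.5$~MeV. The phase $\Omega L$ is about 70 or more and averages out. Hence
\begin{equation}
\int P(\nu_\mu\to\bar\nu_e)\,dE\simeq\frac\pi2\,|W_{\mu e}|^2\,\Gamma\simeq6~\text{MeV}.
\end{equation}
Near 300~MeV the beam carries about $7\times10^{-4}$ of its $\nu_\mu$ flux per MeV \cite{flux}, so about $0.4\%$ of the flux becomes $\bar\nu_e$. Kamp {\it et al.} find that the excess requires about ten times the intrinsic $\bar\nu_e$ fraction of $0.05\%$ \cite{Kamp}. By Eq.~(\ref{asym}), the probability for $\bar\nu_\mu\to\nu_e$ in antineutrino mode is nine times smaller.

These estimates have three limitations. Firstly, they compare total rates. The upper resonance is much narrower than the observed excess, and I have not tested whether energy reconstruction broadens it enough. A fit would also have to include disappearance data around 300~MeV and the full MicroBooNE sample.

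Secondly, the growth $\Delta\propto E^4$ cannot continue indefinitely without violating kinematic limits on high-energy neutrinos \cite{KM12}. The model is an effective description that needs a cutoff at several GeV. A common form factor multiplying $X$ supplies one without changing $\theta$, $W$ or condition (A). I do not provide a gauge-invariant completion. It would have to protect (A) from radiative corrections and keep the effect out of the charged leptons.

Thirdly, condition (\ref{gap}) fails in supernovae and in the early universe, which need a separate treatment.

\section{Conclusion}

The resonances of Ref.~\cite{HMP} were confined to two generations, vacuum, real couplings and charge conjugation eigenstates. The resonances found here occur between the flavor states of three generations, with adjustable positions and widths. They coexist with standard oscillations in matter, with errors bounded independently of the baseline.

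Within the class defined by (A) and (B), conversion begins at dimension five, and a difference between neutrino and antineutrino beams begins at dimension seven. Renormalizable operators that give three-flavor behavior at three energies cannot produce an isolated short-baseline peak.

Solar antineutrino searches therefore do not exclude neutrino-antineutrino oscillations of the strength suggested by LSND and MiniBooNE. Whether the example of Section~\ref{rates} describes the measured spectra remains open. It predicts a $\bar\nu_e$ signal near 45~MeV at stopped-muon sources. It also predicts a narrow $\nu_\mu$ deficit near 300~MeV, accompanied by positron events, in the Booster beam.

\end{document}
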